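# Exact full-diversity criteria for group decoding of space-time block codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guo and Xia proposed a criterion for a space-time block code to have full diversity under partial interference cancellation (PIC) group decoding. We replace it by necessary and sufficient conditions for the error probability itself. The accepted rank condition turns out to be the criterion for the MMSE version of the decoder. For PIC decoding it is necessary but not sufficient. There we give an exact criterion for each number of receive antennas. Some number of receive antennas gives full diversity if and only if the Gram determinant is positive and tends to infinity on certain affine spaces of matrices. We also determine the optimal rate. With $n$ transmit antennas and groups of $\lambda\le n+1$ real symbols, it is $n\lambda/(n+\lambda-1)$ without successive cancellation and $\min(\lambda,n)$ with it.

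## 1. Setting and previous results

There are $n$ transmit antennas, $m$ receive antennas and $T$ time slots. The channel is
$$Y=\sqrt\rho\,HX+W,\qquad \rho\ge1,$$
where $H\in\mathbb C^{m\times n}$ and $W\in\mathbb C^{m\times T}$ have independent $\mathcal{CN}(0,1)$ entries. The receiver knows $H$. Matrices carry the Frobenius norm and the real inner product $\langle A,B\rangle=\operatorname{Re}\operatorname{tr}AB^*$.

A *code* is an injective real-linear map
$$X(x)=X_1(x_1)+\dots+X_g(x_g)\in\mathbb C^{n\times T},\qquad x_k\in\mathbb R^{\lambda_k}.$$
Injectivity is the usual requirement that the dispersion matrices be linearly independent [3]. The groups $x_k$ are independent and uniform on finite sets $\mathcal C_k$, each with at least two points. The *PAM constellations* are $\mathcal C_k=\{\pm1,\pm3,\dots,\pm(2L-1)\}^{\lambda_k}$.

**Receivers.** We consider two schedules.

- *Parallel:* the groups interfering with group $k$ are all $j\ne k$, and $Y_k=Y$.
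- *Successive:* they are all $j>k$, and $Y_k=Y-\sqrt\rho H\sum_{j<k}X_j(\hat x_j)$.

Let $U(u)=\sum_jX_j(u_j)$, summed over the groups interfering with $k$, where the $u_j$ are arbitrary real vectors. Let $V_k$ be the range of $U$. The decision is
$$\hat x_k=\arg\min_{x\in\mathcal C_k}\ \min_u\Big(\|Y_k-\sqrt\rho H(X_k(x)+U(u))\|^2+\gamma|u|^2\Big),$$
with ties broken in a fixed order.

The choice $\gamma=0$ gives the PIC and PIC-SIC decoders of [1], and we call both *PIC*. The choice $\gamma=1$ gives the "asymptotic optimal" (group MMSE) decoders of [1]. We allow any fixed $\gamma>0$ and call these decoders *AO*.

Let $P_e$ be the block error probability. As in [1, Definition 2], *full diversity* means $P_e=O(\rho^{-nm})$. Constants $c,C>0$ may depend on the code, $m$ and $\gamma$, but not on $\rho$, $H$ or $W$. The symbol $\asymp$ means equality up to such constants.

**Three conditions.** An *error flat* is an affine space
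$$\mathcal F=X_k(\delta)+V_k,\qquad 0\ne\delta\in\mathcal C_k-\mathcal C_k .$$
There are finitely many error flats, and they depend on the schedule. Put
$$D(X)=\det XX^*,\qquad \sigma(X)=\min_{\|h\|=1}\|hX\|,\qquad d_{\mathcal F}(H)=\min_{X\in\mathcal F}\|HX\|,$$
where $h$ ranges over rows in $\mathbb C^n$. Each of the following conditions is imposed on every error flat.

- **(R)** $D>0$ on $\mathcal F$; that is, every matrix in $\mathcal F$ has rank $n$.
- **(D)** $D>0$ on $\mathcal F$, and $D(X)\to\infty$ as $\|X\|\to\infty$ in $\mathcal F$.
- **(U)** $\inf_{\mathcal F}\sigma>0$.

We have (U) ⇒ (D) ⇒ (R), because
$$D(X)\ge\sigma(X)^{2(n-1)}\|X\|^2/n.\tag{1}$$

**Previous results.** The main theorem of Guo and Xia [1], as corrected in [2], concerns *full power gain*: $d_{\mathcal F}(H)\ge c\|H\|$ for all $H$ and $\mathcal F$. This property implies full diversity. Their theorem asserts that it is equivalent to a condition which Natarajan and Rajan [3] showed to be (R). In [1] the criterion is also asserted to apply to AO decoding.

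Condition (R) became the standard sufficient condition, and the codes in [3, 4, 5] are certified through it. For the parallel schedule these papers reach rate $4/3$ with two real symbols per group ($n=2,4$), and rates up to $9/4$ with $2n$ real symbols per group. For the successive schedule, [3] approaches rate $\lambda$ with groups of $\lambda\le n$ real symbols. Linear receivers were treated in [6, 7].

Xu, Xia and Zhang [8] later reported that such codes may fail to have full diversity under direct zero-forcing PIC, and proposed a different decoder for them. That observation is theirs. I know of no earlier necessary and sufficient criterion for full diversity under general group decoding.

## 2. New results

Theorems 1 and 2 hold for both schedules.

**Theorem 1 (AO decoding).**

(a) If (R) holds, the code has full diversity for every $m$.

(b) If (R) fails and $m\ge2$, then $P_e\ge c\rho^{-(nm-1)}$.

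(c) Suppose $X_k(\delta)+V_k$ contains a matrix of rank less than $n$, for some $k$ and some nonzero integer vector $\delta$. Then there is $L_0$, independent of $m$ and $\gamma$, such that $P_e\ge c\rho^{-m(n-1)}$ for PAM constellations with $L\ge L_0$.

Thus (R) is the exact criterion for each fixed constellation when $m\ge2$. When $m=1$ it is the exact criterion for full diversity with all PAM constellations. Remark 5 shows that (b) is false for $m=1$.

To state the PIC criterion, fix $m$ and a flat $\mathcal F=A+V$. Choose $U_1,\dots,U_q\in V$, with $q$ as large as possible, such that $HU_1,\dots,HU_q$ are $\mathbb R$-linearly independent for some $H\in\mathbb C^{m\times n}$. For positive definite $S$, put
$$X_u=A+\sum_iu_iU_i,\qquad J(H)=\det\big(\langle HU_i,HU_j\rangle\big)^{1/2},\qquad w_m(S)=\frac{\mathbb E\,J(ZS^{-1/2})}{(\det S)^m}.$$
Here $Z$ is distributed as the channel matrix. If $q=0$, then $J=1$ and integrals over $\mathbb R^q$ are evaluations.

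Up to constants, $w_m(S)$ is the square root of a polynomial in the entries of $S^{-1}$ (Lemma 7). For $m\ge n$ the $U_i$ form a basis of $V$, and
$$w_m(S)\asymp\frac{J_0(S)}{(\det S)^m},\qquad J_0(S)=\det\big(\operatorname{Re}\operatorname{tr}U_i^*S^{-1}U_j\big)^{1/2}.\tag{2}$$

**Theorem 2 (PIC decoding).**

(a) For every code and every $m$,
$$P_e\asymp\rho^{-nm}\max_{\mathcal F}\int_{\mathbb R^q}w_m(X_uX_u^*+\rho^{-1}I)\,du .$$
Full diversity holds if and only if (R) holds and $\int w_m(X_uX_u^*)\,du<\infty$ for every error flat.

(b) There is $m_0\in\{1,2,\dots,\infty\}$ such that full diversity holds exactly when $m\ge m_0$. Moreover,
$$m_0<\infty\iff\text{(D)}.$$
If (D) fails, there is $\eta>0$, independent of $m$, such that $P_e\ge c\rho^{-nm+\eta}$ for every $m$.

(c) Full power gain is equivalent to (U), and it implies $m_0=1$.

The next proposition shows that these distinctions all occur.

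**Proposition 3.**

(a) Consider the layered code of [4] with $g\ge2$ groups $x_k\in\mathbb C^n$. Its entry $(j,j+k-1)$ is $(\Theta x_k)_j$, and its other entries vanish. Here $\Theta$ is invertible, and $\Theta\delta$ has no zero coordinate for any nonzero difference $\delta$. Use the successive schedule, or either schedule if $g=2$. Then AO decoding has full diversity, but PIC decoding has $P_e\asymp\rho^{-d}$ with
$$d=\sum_{j=1}^n\big(m-\min(j-1,g-1)\big)_+ .$$

(b) Every positive integer is the threshold $m_0$ of a two-group code that violates (U).

The code (42) in the arXiv version of [1] is the case $n=g=2$ of (a). Its PIC diversity is therefore $2m-1$, not $2m$. By (b), full power gain is not necessary for full diversity, even when $m=1$.

The gap in the earlier argument is that $d_{\mathcal F}$ can be discontinuous where $\dim HV$ drops. If $\dim hV$ is the same for all rows $h\neq0$, the compactness argument of [1] does give (R) ⇒ (U). The layered codes lack this property.

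Finally, the *rate* of a code is $\sum_k\lambda_k/(2T)$ complex symbols per channel use. Fix $m$ and a decoder type, PIC or AO. Consider the codes with all $\lambda_k\le\lambda$ that have full diversity with every PAM constellation. Let $R_{\rm par}(n,\lambda)$ and $R_{\rm suc}(n,\lambda)$ be the suprema of their rates under the two schedules.

**Theorem 4 (optimal rates).** For every $m$ and both decoder types,
$$R_{\rm par}(n,\lambda)=\frac{n\lambda}{n+\lambda-1}\quad(1\le\lambda\le n+1),\qquad R_{\rm suc}(n,\lambda)=\min(\lambda,n)\quad(\lambda\ge1).$$
For $\lambda>n+1$ we have $n\lambda/(n+\lambda-1)\le R_{\rm par}\le\min(\lambda/2,n)$. All the lower bounds are approached by codes satisfying (U).

For $n=4$ and $\lambda=2$, the parallel rate rises from $4/3$ to the optimal $8/5$. With $\lambda=n+1$ it is $(n+1)/2$, which is unbounded in $n$, compared with the earlier $9/4$.

## 3. Preliminaries

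**Error propagation.** Let $E_k$ be the event that stage $k$ errs when all subtracted groups are replaced by their true values. Considering the first wrong decision shows that the block error event is exactly $\bigcup_kE_k$. Hence $P_e\asymp\max_k\Pr(E_k)$, and we may assume correct cancellation throughout.

**Semialgebraic facts.** We use three standard facts [9, 10].

1. Sets defined by first-order formulas in real polynomial inequalities are semialgebraic.
2. A semialgebraic family of nonempty sets has a semialgebraic choice function.
3. A semialgebraic function of $t$ is, for large $t$, a convergent series $\sum_{j\ge j_0}a_jt^{-j/p}$, for some integers $j_0$ and $p\ge1$.

Let $u\mapsto X_u$ be a bijective affine parametrization of a flat. Applying fact 3 to $\min_{|u|=t}\sigma(X_u)$ and to $\min_{|u|=t}D(X_u)$ gives $\kappa,\alpha>0$ such that
$$\text{(R)}\Rightarrow\sigma(X_u)\ge c(1+|u|)^{-\kappa},\qquad\text{(D)}\Rightarrow D(X_u)\ge c(1+|u|)^{\alpha}.\tag{3}$$

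## 4. Proof of Theorem 1

Fix $k$ and distinct $x,x'\in\mathcal C_k$, and put $\delta=x-x'$. Write
$$X_u=X_k(\delta)+U(u),\qquad a=\sqrt\rho HX_k(\delta),\qquad Gu=\sqrt\rho HU(u).$$
Let $G^{\mathsf T}$ be the real adjoint of $G$, and let $M=(I+\gamma^{-1}GG^{\mathsf T})^{-1}$. The decoder uses the norm
$$\|z\|_M^2=\min_u\big(\|z+Gu\|^2+\gamma|u|^2\big)=\langle z,Mz\rangle .$$

Let $\hat u$ be the minimizer for $z=a$, and put $r=a+G\hat u=\sqrt\rho HX_{\hat u}$. The normal equations give $G^{\mathsf T}r=-\gamma\hat u$, and hence $r=Ma$.

Suppose $x$ is sent and the interfering symbols are $u_0$. Put $z=Gu_0+W$. The metric of $x'$ minus the metric of $x$ is
$$\Delta=\|z+a\|_M^2-\|z\|_M^2=\|r\|^2+\gamma|\hat u|^2-2\gamma\,\hat u\cdot u_0+2\langle r,W\rangle.\tag{4}$$
An error occurs if $\Delta<0$. Conversely, an error requires $\Delta\le0$ for some $x'$.

**(a)** If $\Delta\le0$, the triangle inequality gives $\|a\|_M\le2\|z\|_M$. Taking $u=-u_0$ gives $\|z\|_M^2\le\|W\|^2+\gamma|u_0|^2$. Since $u_0$ is bounded,
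$$\rho\|HX_{\hat u}\|^2+\gamma|\hat u|^2\le C(1+\|W\|)^2 .$$
In particular $|\hat u|\le C(1+\|W\|)$. Now $\|HX\|\ge\sigma(X)\|H\|$ and (3) give
$$\|H\|\le C\rho^{-1/2}(1+\|W\|)^{\kappa+1}.$$
We have $\Pr(\|H\|\le s)\le Cs^{2nm}$ for all $s>0$, and $H$ is independent of $W$. Therefore
$$\Pr(\Delta\le0)\le C\rho^{-nm}\,\mathbb E(1+\|W\|)^{2nm(\kappa+1)}=O(\rho^{-nm}).$$
A finite union bound proves (a).

**(b)** Choose the flat and $u_*$ so that $X_{u_*}$ has rank at most $n-1$. The first row $h$ of $H$ satisfies $\rho\|hX_{u_*}\|^2\le1$ with probability at least $c\rho^{-(n-1)}$. Fix such an $h$.

Write the remaining rows of $H$ as $\rho^{-1/2}F$, and suppose $\|F\|\le1$. Put
$$f_0(u)=\rho\|hX_u\|^2+\gamma|u|^2,\qquad f(u)=f_0(u)+\|FX_u\|^2 .$$
Then $\hat u$ minimizes $f$. Since $f(\hat u)\le f(u_*)\le C$, both $\|r\|$ and $|\hat u|$ are bounded.

Let $v$ minimize $f_0$. It depends on $h$ and $\rho$, but not on $F$. Strong convexity gives
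$$\gamma|\hat u-v|^2\le f_0(\hat u)-f_0(v)\le f(v)-f_0(v)=\|FX_v\|^2 .$$
Hence, for a small constant $\varepsilon>0$ and $\|F\|\le\varepsilon$,
$$\|r\|\ge\|FX_{\hat u}\|\ge(1-C\|F\|)\|FX_v\|\ge\tfrac12\|FX_v\|.$$

By injectivity the flat does not contain $0$, so $\|X_v\|\ge c$. Let $e$ be a unit left singular vector of $X_v$ for its largest singular value. Then $\|FX_v\|\ge c\|Fe\|$.

Since $m\ge2$, the set $\{\|F\|\le\varepsilon,\ \|Fe\|\ge\varepsilon/2\}$ has positive volume, independent of $e$. The density of $F$ on this set is at least $c\rho^{-n(m-1)}$.

So with probability at least $c\rho^{-(nm-1)}$, we have $\|r\|\ge c$ and the first three terms on the right of (4) are bounded. For every such $H$, the Gaussian term makes $\Delta<0$ with probability at least $c$.

**(c)** After scaling, let $\delta$ have even entries and let $X_{u_*}$ be rank deficient. Take $L$ so large that $\delta\in\mathcal C_k-\mathcal C_k$ and $2(2L-1)\ge(1+|u_*|^2)^{1/2}$.

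The event $\rho\|HX_{u_*}\|^2\le\gamma$ has probability at least $c\rho^{-m(n-1)}$. On this event,
$$\|r\|^2+\gamma|\hat u|^2\le\gamma(1+|u_*|^2).$$
Given $H$, with probability at least $c$ every coordinate of $u_0$ has modulus $2L-1$ and the sign of the corresponding coordinate of $\hat u$ (count zero as positive). Then $2\hat u\cdot u_0\ge|\hat u|^2$, so $\Delta\le\|r\|^2+2\langle r,W\rangle$. Here $r=Ma$ is bounded and almost surely nonzero. Thus $\Delta<0$ with conditional probability at least $c$. ∎

**Remark 5.** Take $m=1$, $n=T=2$ and the successive schedule. Let $X_1(x)=Kx\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ with $x=\pm1$. Let $X_2$ parametrize the complex symmetric matrices, with codewords $\pm I$. Then (R) fails at stage 1, while stage 2 has full diversity by (a).

At stage 1, the map $G$ is onto for every $H\ne0$. By compactness, its nonzero singular values are $\asymp s:=\sqrt\rho\|H\|$, so $\|r\|\le C|\hat u|/s$. For $s\ge1$, the identity $a=r-G\hat u$ then gives $|\hat u|\ge cK$. These constants do not depend on $K$.

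For large fixed $K$ and $s\ge1$, (4) gives $\Delta\ge\gamma|\hat u|^2/2-2\|r\|\|W\|$. So an error requires $s\le C(1+\|W\|)$, which has probability $O(\rho^{-2})$. This code has full diversity although (R) fails.

## 5. Proof of Theorem 2

### 5.1 The integral formula

For a real affine space $\mathcal F$ of matrices, put
$$\Phi_m(\rho)=\mathbb E\,e^{-\rho d_{\mathcal F}(H)^2}.$$
Since $d_{\mathcal F}$ is homogeneous of degree one,
$$\Psi_m(\rho):=\rho^{nm}\Phi_m(\rho)=\pi^{-nm}\int e^{-d_{\mathcal F}(H)^2-\|H\|^2/\rho}\,dH.\tag{5}$$
Thus $\Psi_m$ increases to a limit $\Psi_m(\infty)\in(0,\infty]$.

**Lemma 6.** Under PIC decoding, $P_e\asymp\max_{\mathcal F}\Phi_m(\rho)$. For any affine space $\mathcal F$,
$$\Psi_m(\rho)=\pi^{-q/2}\int_{\mathbb R^q}w_m(X_uX_u^*+\rho^{-1}I)\,du.\tag{6}$$
If $D>0$ on $\mathcal F$, then (6) also holds for $\rho=\infty$.

*Proof.* Stage $k$ is a minimum-distance decision in white Gaussian noise on $(HV_k)^\perp$. Two candidates with difference $\delta$ are at distance $\sqrt\rho\,d$, where $d=d_{\mathcal F}(H)$. The union and Chernoff bounds give $P_e\le\sum_{\mathcal F}\Phi_m(\rho/4)$. Monotonicity of $\Psi_m$ gives $\Phi_m(\rho/4)\le4^{nm}\Phi_m(\rho)$.

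Conversely, the conditional error probabilities of the two candidates sum to at least that of the optimal binary test. That sum is $2Q(\sqrt{\rho/2}\,d)\ge ce^{-\rho d^2}$, where $Q$ is the Gaussian tail. This proves the first claim.

The polynomial $J^2$ is not identically zero. By maximality of $q$, the $HU_i$ therefore form a basis of $HV$ for almost every $H$. For such $H$,
$$\int_{\mathbb R^q}e^{-\|HX_u\|^2}\,du=\pi^{q/2}J(H)^{-1}e^{-d_{\mathcal F}(H)^2}.$$
Insert this in (5) and apply Tonelli's theorem. With $S=X_uX_u^*+\rho^{-1}I$, the substitution $H=ZS^{-1/2}$ gives
$$\pi^{-nm}\int J(H)e^{-\operatorname{tr}HSH^*}dH=w_m(S).$$
This proves (6). If $D>0$ on $\mathcal F$, the same calculation applies with $\rho^{-1}=0$. ∎

If some $X\in\mathcal F$ is rank deficient, then
$$\Phi_m(\rho)\ge\mathbb Ee^{-\rho\|HX\|^2}=\det(I+\rho XX^*)^{-m}\ge c\rho^{-m(n-1)}.\tag{7}$$
Lemma 6 and (7) prove part (a).

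For part (c), interchange two infima:
$$\inf_{\|H\|=1}d_{\mathcal F}(H)=\inf_{X\in\mathcal F}\sigma(X).$$
If this number is positive, then (5) is bounded for every $m$.

**Lemma 7.** Uniformly in $S$, the function $w_m(S)^2$ is comparable to a polynomial in the entries of $S^{-1}$. For $m\ge n$, (2) holds.

*Proof.* The function $Z\mapsto J(ZS^{-1/2})$ is the norm of the polynomial map $Z\mapsto\bigwedge_iZS^{-1/2}U_i$, which has degree $q$. On the finite-dimensional space of polynomial maps of degree at most $q$, the Gaussian $L^1$ and $L^2$ norms are equivalent. Hence
$$w_m(S)^2\asymp\det(S^{-1})^{2m}\,\mathbb E\,J(ZS^{-1/2})^2 .$$
Gaussian moments are polynomials in the covariance, so the right side is a polynomial in the entries of $S^{-1}$.

If $m\ge n$, then $Z$ is almost surely injective, so $q=\dim V$. Let $s_-$ and $s_+$ be the extreme singular values of $Z$. Comparing Gram matrices gives
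$$s_-^qJ_0(S)\le J(ZS^{-1/2})\le s_+^qJ_0(S).$$
Taking expectations proves (2). ∎

### 5.2 The threshold exists, and is finite under (D)

Let $H$ have $m+1$ rows, and let $H^{(i)}$ be $H$ with row $i$ deleted. Since $m\|HX\|^2=\sum_i\|H^{(i)}X\|^2$, we have
$$d_{\mathcal F}(H)^2\ge\frac1m\sum_id_{\mathcal F}(H^{(i)})^2 .$$

We use the Loomis–Whitney inequality in Finner's form [11]. If $f_1,\dots,f_{m+1}\ge0$ are functions of $m+1$ independent variables and $f_i$ does not depend on the $i$th, then $\mathbb E\prod f_i^{1/m}\le\prod(\mathbb Ef_i)^{1/m}$. With $f_i=e^{-\rho d_{\mathcal F}(H^{(i)})^2}$ this gives
$$\Phi_{m+1}^{1/(m+1)}\le\Phi_m^{1/m}.\tag{8}$$
So full diversity for $m$ implies full diversity for $m+1$, and $m_0$ exists.

Assume (D). For $m\ge n$ use one fixed basis of $V$. By (3),
$$J_0(X_uX_u^*)\le C\sigma(X_u)^{-q}\le C(1+|u|)^{\kappa q}.$$
Hence $w_m(X_uX_u^*)\le C(1+|u|)^{\kappa q-\alpha m}$, which is integrable for large $m$. Thus $m_0<\infty$.

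### 5.3 Failure of (D) costs a power of $\rho$

By (7), we may assume that (R) holds. Then on some flat $\mathcal F$, a sublevel set $\{D\le D_0\}$ is unbounded. We shall find many disjoint ellipsoids in $\mathcal F$, each contributing at least a constant to (6).

By semialgebraic choice there is a semialgebraic curve $X(t)\in\mathcal F$, continuous for large $t$, with
$$\|X(t)\|=t,\qquad D(X(t))\le D_0 .$$
By (1), $n\ge2$ and $\sigma(X(t))\to0$. Define
$$\tau(t)=\max\{t'\in[t,2t]:\ \|yX(t)\|\le3\|yX(t')\|\text{ for all rows }y\}.$$
The set in braces is closed and contains $t$, so $\tau$ is well defined. It is semialgebraic.

**Lemma 8.** There is $\varepsilon\in(0,1)$ such that $\tau(t)<t+t^{1-\varepsilon}$ for large $t$.

*Proof.* Choose a semialgebraic unit row $h(t)$ with $h(t)X(t)\to0$. For some $p$, both $h(t)$ and $\tau(t)/t$ are convergent power series in $t^{-1/p}$. Call their constant terms $h_0$ and $\beta$. Then $\|h_0\|=1$ and $1\le\beta\le2$.

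If $\beta=1$, the lemma holds with $\varepsilon=1/(2p)$. Suppose that $\beta>1$.

Let $\mathcal M$ be the set of row-valued convergent power series $f$ in $t^{-1/p}$ that have constant term $h_0$ and satisfy $f(t)X(t)\to0$. It contains $h$. If $f\in\mathcal M$, then $f\circ\tau\in\mathcal M$, because
$$\|f(\tau(t))X(t)\|\le3\|f(\tau(t))X(\tau(t))\|\to0 .$$

We now apply Richardson extrapolation. If $f\in\mathcal M$ and $f=h_0+O(t^{-j/p})$ with $j\ge1$, then
$$\tilde f=\frac{f\circ\tau-\beta^{-j/p}f}{1-\beta^{-j/p}}$$
lies in $\mathcal M$ and equals $h_0+O(t^{-(j+1)/p})$. After $p$ steps we obtain $f\in\mathcal M$ with $f=h_0+O(t^{-1-1/p})$.

Since $\|X(t)\|=t$, it follows that $h_0X(t)\to0$. But $h_0\mathcal F$ is an affine subspace of $\mathbb C^T$, so it is closed. Hence $h_0X=0$ for some $X\in\mathcal F$, contradicting (R). ∎

Take $m\ge n$. For $X\in\mathcal F$ and $S=XX^*$, define
$$\mathcal E(X)=\{X'\in\mathcal F:\ \|S^{-1/2}(X'-X)\|\le\tfrac12\}.$$
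In the coordinates $u$, this is an ellipsoid of volume $c_q/J_0(S)$, where $c_q$ depends only on $q$. For $X'\in\mathcal E(X)$ and every row $y$, we have $\|y(X'-X)\|\le\frac12\|yS^{1/2}\|=\frac12\|yX\|$. Therefore
$$\tfrac12\|yX\|\le\|yX'\|\le\tfrac32\|yX\|.\tag{9}$$

If $\rho^{-1}\le\sigma(X)^2$, then (9) gives $X'X'^*+\rho^{-1}I\preceq4S$ on $\mathcal E(X)$. Both $J_0$ and $\det^{-m}$ are decreasing in the positive definite order. So (2) gives
$$\int_{\{u:\,X_u\in\mathcal E(X)\}}w_m(X_uX_u^*+\rho^{-1}I)\,du\ge cD(X)^{-m}.\tag{10}$$

For large $t$, put $t_i=t+i(2t)^{1-\varepsilon}$ for the integers $0\le i\le t^\varepsilon/2$. These points lie in $[t,2t]$.

The ellipsoids $\mathcal E(X(t_i))$ are pairwise disjoint. Indeed, if those with indices $i<j$ met, then (9) would give $t_j\le\tau(t_i)$. This contradicts Lemma 8, since $t_j-t_i\ge t_i^{1-\varepsilon}$.

By (3), $\sigma(X(t_i))\ge c_1t^{-\kappa}$ for a constant $c_1>0$. Choose $t=(c_1\sqrt\rho)^{1/\kappa}$. For large $\rho$, (10) then applies to every one of these ellipsoids, and (6) gives
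$$\Psi_m(\rho)\ge ct^\varepsilon D_0^{-m}\ge c\rho^{\varepsilon/(2\kappa)}\qquad(m\ge n).$$
The numbers $\varepsilon$ and $\kappa$ do not depend on $m$. For $m<n$, (8) gives $\Psi_m\ge\Psi_n^{m/n}$. Thus $\eta=\varepsilon/(2\kappa n)$ works for every $m$. This completes the proof of Theorem 2. ∎

## 6. Proof of Proposition 3

**(a)** Consider a flat of group $k$ in the successive schedule, and put $s=\Theta\delta$. Columns $k,\dots,k+n-1$ form a triangular matrix with diagonal $s$. So (R) holds, and Theorem 1(a) applies.

Column $j+k-1$ has the fixed entry $s_j$ in row $j$. It has free complex entries in the $\ell_j=\min(j-1,g-k)$ rows just above, and zeros elsewhere. All free entries vary independently, and the remaining columns can be made zero. Writing $H_j$ for the columns of $H$, we get
$$d_{\mathcal F}(H)^2=\sum_{j=1}^n|s_j|^2\operatorname{dist}\big(H_j,\operatorname{span}_{\mathbb C}(H_{j-1},\dots,H_{j-\ell_j})\big)^2 .$$
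Given $H_1,\dots,H_{j-1}$, the $j$th squared distance is almost surely distributed as a sum of $(m-\ell_j)_+$ independent unit exponentials. Hence
$$\Phi_m(\rho)=\prod_{j=1}^n(1+\rho|s_j|^2)^{-(m-\ell_j)_+}.$$
The worst group is $k=1$, and Lemma 6 gives the claim. For $g=2$ in the parallel schedule, the flats of group 2 are handled by reversing the order of rows and columns.

**(b)** Let $a\ge2$, $b\ge1$ and $n=a+b$. Let $N$ be the $a\times a$ nilpotent Jordan block. Put
$$B(s,t)=\begin{pmatrix}sI_a+tN&0&0\\0&sI_b&tI_b\end{pmatrix},\qquad X=\big[\,B(s,y_1)\ \big|\ (y_1+\sqrt2y_2)I_n\,\big].$$
The two groups are $s$ and $(y_1,y_2)$, with QAM symbols in $\mathbb Z[i]$.

On a flat of the second group, the last block is a fixed nonzero multiple of $I_n$. So $\sigma$ is bounded below there.

On a flat of the first group, the last block can be made zero independently of $y_1$. So $d_{\mathcal F}$ is the same as for the complex line $\{B(s,t):t\in\mathbb C\}$, where $s\ne0$ is fixed. By scaling, take $s=1$. Condition (U) fails because $I_a+tN$ is unbounded and has determinant $1$.

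Apply (6) to this line, with $U_1=B(0,1)$ and $U_2=iU_1$. Then $J(H)=\|HU_1\|^2$. For $S=B(1,t)B(1,t)^*$ we have $\det S=(1+|t|^2)^b$, and
$$\frac1m\,\mathbb EJ(ZS^{-1/2})=\|(I+tN)^{-1}N\|^2+\frac b{1+|t|^2}\asymp(1+|t|^2)^{a-2}.$$
The integral $\int_{\mathbb C}(1+|t|^2)^{a-2-bm}\,dt$ converges exactly when $bm\ge a$. Hence $m_0=\lceil a/b\rceil$, which takes every positive integer value. ∎

## 7. Proof of Theorem 4

### 7.1 Upper bounds

Let a code have full diversity with every PAM constellation, and put $\Lambda=\sum_k\lambda_k$. By (7) or Theorem 1(c),
$$\text{every matrix in }X_k(\delta)+V_k\text{ has rank }n,\qquad 0\ne\delta\in\mathbb Z^{\lambda_k}.\tag{11}$$
Injectivity gives $\Lambda\le2nT$, so the rate is at most $n$.

**Successive schedule.** This is the usual dimension count. Fix a row $h\ne0$ and nonzero integer vectors $\delta_k$. The vectors $hX_k(\delta_k)\in\mathbb C^T$ are $\mathbb R$-independent, since dividing a relation by its first nonzero coefficient would contradict (11). Thus $g\le2T$, and the rate is at most $\lambda$.

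**Parallel schedule.** For a row $h\ne0$, put
$$K(h)=\{x\in\mathbb R^\Lambda:hX(x)=0\}.$$
Then $\dim K(h)^\perp\le2T$. Let $\pi_k$ be the projection onto the coordinates of group $k$. Let $N_k(h)$ be the orthogonal complement of $\pi_kK(h)$ in $\mathbb R^{\lambda_k}$. Viewed inside $\mathbb R^\Lambda$, it is a subspace of $K(h)^\perp$. By (11), $\pi_kK(h)$ contains no nonzero integer vector, so $N_k(h)\neq0$.

There is an open ball $\Omega\subset\mathbb C^n\setminus\{0\}$ on which every $N_k(h)$ has constant dimension and varies continuously. To find it, first take a ball on which $x\mapsto hX(x)$ has maximal rank. Then, for each $k$ in turn, shrink to a ball on which $\pi_k|_{K(h)}$ has maximal rank. This is possible because rank is lower semicontinuous.

*If $\dim N_k=1$ on $\Omega$, then $N_k$ is constant there.* Let $\nu(h)$ be a continuous unit vector spanning $N_k(h)$. Suppose that $\nu(h)$ and $\nu(h')$ are not parallel. The nonempty open cone $\{x:x\cdot\nu(h)>0>x\cdot\nu(h')\}$ contains an integer vector $\delta$. At some point $h''$ of the segment from $h$ to $h'$ we have $\delta\cdot\nu(h'')=0$. Then $\delta\in\pi_kK(h'')$, a contradiction.

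Choose a complex basis $h_1,\dots,h_n$ of $\mathbb C^n$ inside $\Omega$. By injectivity, $\bigcap_iK(h_i)=0$. So the addition map
$$\Sigma:\ \bigoplus_{i=1}^nK(h_i)^\perp\longrightarrow\mathbb R^\Lambda$$
is onto. Its kernel contains the direct sum, over $k$, of the kernels of the addition maps $\bigoplus_iN_k(h_i)\to\mathbb R^{\lambda_k}$.

The $k$th of these kernels has dimension $n-1$ if $\dim N_k=1$. It has dimension at least $2n-\lambda_k$ if $\dim N_k\ge2$. Therefore
$$2nT\ge\Lambda+\dim\ker\Sigma\ge\sum_{k=1}^g\min(\lambda_k+n-1,\,2n).\tag{12}$$
The ratio $\lambda_k/\min(\lambda_k+n-1,2n)$ is nondecreasing in $\lambda_k$. Hence
$$\frac\Lambda{2T}\le\frac{n\lambda}{\min(\lambda+n-1,\,2n)},$$
which gives the stated upper bounds.

### 7.2 Constructions

We build on the Toeplitz code of [6]. For $z\in\mathbb C^\ell$, let $\mathcal T(z)$ be the $n\times(\ell+n-1)$ matrix whose $j$th row is $z$ shifted by $j-1$ places. The row $h\mathcal T(z)$ lists the coefficients of a product of two polynomials, so it is nonzero when $h$ and $z$ are. Compactness gives
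$$\sigma(\mathcal T(z))\ge c\|z\|.\tag{13}$$

Let $\theta=2^{1/\lambda}$. For $\xi\in\mathbb R^\lambda$, put
$$s(\xi)=\sum_{i=1}^\lambda\theta^{i-1}\xi_i,\qquad e(\xi)=(\xi_2,\dots,\xi_\lambda).$$
The map $\xi\mapsto(s(\xi),e(\xi))$ is bijective. Since $\theta$ has degree $\lambda$ over $\mathbb Q$, we have $s(\delta)\ne0$ for every nonzero integer vector $\delta$.

A *frame* consists of $2\ell$ groups $x_1,\dots,x_{2\ell}\in\mathbb R^\lambda$. Put $z_j=s(x_{2j-1})+is(x_{2j})$, and collect the real vectors $e(x_k)$ into one vector $e\in\mathbb C^{\ell(\lambda-1)}$. The pair $(z,e)$ determines the frame.

**Parallel schedule.** Use one frame and send
$$X=[\,\mathcal T(z)\mid E(e)\,],$$
where $E(e)$ lists the entries of $e$ in $\lceil\ell(\lambda-1)/n\rceil$ columns, padded with zeros. This map is injective. On the flat of a difference $\delta$ we have $\|z\|\ge|s(\delta)|>0$, so (13) gives (U). The rate is
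$$\frac{\ell\lambda}{\ell+n-1+\lceil\ell(\lambda-1)/n\rceil}\ \longrightarrow\ \frac{n\lambda}{n+\lambda-1}\qquad(\ell\to\infty).$$

**Successive schedule.** It suffices to treat $\lambda\le n$. The range of $\mathcal T$ has complex codimension at least $\ell(n-1)\ge\ell(\lambda-1)$. So there is an injective linear map $E$ from $\mathbb C^{\ell(\lambda-1)}$ into a complement of that range.

Take $f$ frames $(z^1,e^1),\dots,(z^f,e^f)$, decoded in this order. Stagger them as in block-Markov coding, by concatenating the blocks
$$\mathcal T(z^b)+E(e^{b-1}),\qquad b=1,\dots,f+1,$$
where $e^0=0$ and $z^{f+1}=0$. This map is injective.

On a flat of a group in frame $b$, all earlier frames vanish. Block $b$ is then $\mathcal T(z^b)$ with $\|z^b\|\ge|s(\delta)|>0$, so (U) holds. The rate is $f\ell\lambda/((f+1)(\ell+n-1))$, which tends to $\lambda$ as $f,\ell\to\infty$.

By Theorems 1(a) and 2(c), both families have full diversity for every $m$, every PAM constellation and both decoder types. ∎

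## 8. Scope

The successive schedule uses a fixed order; channel-dependent orders are not treated. The exact value of $R_{\rm par}$ for $\lambda>n+1$ is not determined here. The codes of Section 7 establish the optimal rates, and no claim is made about their coding gain.

## References

[1] X. Guo and X.-G. Xia, On full diversity space-time block codes with partial interference cancellation group decoding, *IEEE Trans. Inf. Theory* 55 (2009), 4366–4385; arXiv:0805.2629.

[2] X. Guo and X.-G. Xia, Correction to [1], *IEEE Trans. Inf. Theory* 56 (2010), 3635–3636.

[3] L. P. Natarajan and B. S. Rajan, A new full-diversity criterion and low-complexity STBCs with partial interference cancellation decoding, arXiv:1004.2131.

[4] W. Zhang, T. Xu and X.-G. Xia, Two designs of space-time block codes achieving full diversity with partial interference cancellation group decoding, arXiv:0904.1812.

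[5] L. Shi, W. Zhang and X.-G. Xia, High-rate and full-diversity space-time block codes with low complexity partial interference cancellation group decoding, arXiv:1004.2773.

[6] J. Liu, J.-K. Zhang and K. M. Wong, Full diversity codes for MISO systems equipped with linear or ML detectors, arXiv:0807.0245.

[7] Y. Shang and X.-G. Xia, Space-time block codes achieving full diversity with linear receivers, *IEEE Trans. Inf. Theory* 54 (2008).

[8] T. Xu, X.-G. Xia and W. Zhang, A full diversity PIC group decoding for a family of space-time block codes, conference paper, 2012.

[9] J. Bochnak, M. Coste and M.-F. Roy, *Real Algebraic Geometry*, Springer, 1998.

[10] L. van den Dries, *Tame Topology and O-minimal Structures*, Cambridge University Press, 1998.

[11] H. Finner, A generalization of Hölder's inequality and some probability inequalities, *Ann. Probab.* 20 (1992), 1893–1901.
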